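\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\bn}{\mathbf n}
\newcommand{\bm}{\mathbf m}
\newcommand{\be}{\mathbf e}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Sc}{\mathcal S}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}

\begin{document}

\title{Parafermionic spaces as Chow groups of module varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 17B67; Secondary 14C15, 16G20, 17B69}
\keywords{affine Lie algebras, parafermionic space, module varieties, Chow groups}

\begin{abstract}
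We give a geometric realization of the principal subspaces and parafermionic spaces of standard modules of rectangular highest weight, for every untwisted affine Lie algebra and every positive level. Principal subspaces are dual to the equivariant homology of varieties of modules over a Geiss--Leclerc--Schr\"oer algebra. Parafermionic spaces are dual to the ordinary Chow groups of these varieties for large dimension vectors. The Kuniba--Nakanishi--Suzuki character formula becomes the stratification by Jordan type. As a consequence, the ranks of the Chow groups stabilize to the coefficients of a modular function.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Parafermionic conformal field theories were introduced by A. B. Zamolodchikov and V. A. Fateev \cite{ZF} and extended to all simple Lie algebras $\g$ by D. Gepner \cite{Gep}. Their state spaces are the vacuum spaces for the Heisenberg subalgebra in the standard modules of the affine Lie algebra $\widetilde\g$. Starting from the thermodynamic Bethe ansatz, A. Kuniba, T. Nakanishi and J. Suzuki \cite{KNS} predicted that the characters are sums of Rogers--Ramanujan type, generalizing the formula of J. Lepowsky and M. Primc \cite{LP} for $\mathfrak{sl}_2$. Following work of G. Georgiev \cite{G1,G2}, the prediction was proved for all $\g$ by M. Butorac, S. Ko\v zi\'c and M. Primc \cite{BKP}. Their proof rests on the quasi-particle bases of the principal subspaces of B. L. Feigin and A. V. Stoyanovsky \cite{FS}.

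This paper shows that these spaces come from a family of elementary affine varieties. Let $(c_{ii'})$ be the Cartan matrix of $\g$, let $k\geqslant1$ be the level, and put $k_i=2k/\langle\al_i,\al_i\rangle$. Orient the Dynkin diagram in any way. For $\bn=(n_1,\ldots,n_l)$ let $Y_\bn$ be the variety of linear maps
$$\ep_i\colon\CC^{n_i}\to\CC^{n_i},\qquad a_{ii'}\colon\CC^{n_i}\to\CC^{n_{i'}}\quad\text{for each arrow }i\to i',$$
which satisfy
\begin{equation}\label{rel}
\ep_i^{k_i}=0,\qquad a_{ii'}\,\ep_i^{|c_{ii'}|}=\ep_{i'}^{|c_{i'i}|}\,a_{ii'}.
\end{equation}
Its points are the modules over an algebra of C. Geiss, B. Leclerc and J. Schr\"oer \cite{GLS}. We take all modules, not only the locally free ones. For simply laced $\g$ they are the representations of a Dynkin quiver in modules over $\CC[t]/(t^k)$. The group $G=\prod_iGL_{n_i}$ acts by change of basis.

We state the results here for the vacuum module $L=L(k\Lambda_0)$. The other rectangular weights are obtained by adding one vector to the data above. Let $W\subset L$ be the principal subspace and $\Omega\subset L$ the vacuum space. The subscripts $\bn,N$ indicate weight $\sum n_i\al_i$ and energy $N$.

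The first result, Theorem \ref{main1}, is an explicit isomorphism from equivariant Borel--Moore homology,
$$H^G_{2(\dim G-N)}(Y_\bn)\;\cong\;(W_{\bn,N})^*.$$
It identifies the equivariant multiplicity of a cycle at the origin with a correlation function of the currents. The Jordan types of the operators $\ep_i$ correspond to the charge-types of quasi-particle monomials, and the Chern characters correspond to Heisenberg operators.

The main result, Theorem \ref{main2}, concerns the ordinary Chow groups. For each codimension $d$, once all $n_i$ are large,
$$A^d(Y_\bn)\otimes\CC\;\cong\;(\Omega_{\bn,N_0+d})^*,$$
where $N_0$ is the lowest energy in weight $\bn$. The right side depends only on the residues of the $n_i$ modulo $k_i$. These residues label the summands of the parafermionic space, so the whole parafermionic space is obtained. We also give a basis of cycles which mirrors the parafermionic basis of \cite{BKP}. For example, the Chow groups of the variety of square-zero matrices of large even size have ranks $1,0,1,1,2,2,3,\ldots$, the coefficients of the vacuum character of the Ising model.

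Several ingredients are known. Counting quiver representations with a nilpotent endomorphism by Jordan type is the method of J. Hua \cite{Hua}. Its relation to Rogers--Ramanujan sums and fermionic forms was noticed in \cite{Fu,Mo,RV}, so in the simply laced case the numerical coincidence behind our theorem is essentially known. The description of dual principal subspaces by symmetric functions, and the filtration in Lemma \ref{gordon}, are due to Feigin and Stoyanovsky \cite{FS}; see also \cite{AK}. Vertex structures on the homology of moduli stacks originate with D. Joyce \cite{J}; see \cite{JKL} for singular stacks. The closest precedent is the theorem of V. Dotsenko and S. Mozgovoy \cite{DM}, which obtains principal subalgebras of lattice vertex algebras from quivers without relations. Vanishing conditions for localized classes were derived geometrically by Y. Zhao \cite{Zh}. The construction differs from H. Nakajima's \cite{N}, which uses the affine diagram and encodes the level in a framing.

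The new statements are the two isomorphisms, at all levels and in all types, and the basis of cycles. They have the following limits. The known character formula for $W$ is an input, and we do not reprove it. We treat only the highest weights of \cite{BKP}, and we do not estimate how large the $n_i$ must be.

\section{Preliminaries}

\subsection{Standard modules and their subspaces}
Let $\g=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n_+$ be a simple Lie algebra with simple roots $\al_1,\ldots,\al_l$. Long roots have square length $2$, and $c_{ii'}=\al_{i'}(\al_i^\vee)$. For adjacent $i,i'$ one of $|c_{ii'}|,|c_{i'i}|$ equals $1$, and
\begin{equation}\label{symm}
|c_{i'i}|\,k_i=|c_{ii'}|\,k_{i'}.
\end{equation}
Fix $j\in\{1,\ldots,l\}$ and a \emph{rectangular weight}
$$\Lambda=(k-r)\Lambda_0+r\Lambda_j,\qquad0\leqslant r\leqslant k,$$
where $\Lambda_j$ is required to have level one if $r>0$. Put $s=k_j-r$.

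Let $L=L(\Lambda)$ be the standard module, with highest weight vector $v_\Lambda$. Its principal subspace and vacuum space are
$$W=U(\mathfrak n_+[t,t^{-1}])\,v_\Lambda,\qquad\Omega=\{v\in L\mid h(m)v=0\text{ for all }h\in\mathfrak h,\ m>0\}.$$
The subscript $\bn,N$ denotes the subspace of weight $\Lambda+\sum n_i\al_i-N\delta$, and the subscript $\bn$ denotes the sum of these over $N$. Duals are graded duals. We write $|\bn|=\sum n_i$ and $\be_i$ for the unit vectors.

Put $x_i(z)=\sum_mx_{\al_i}(m)z^{-m-1}$. The series $x_i(z)$ and $x_{i'}(w)$ commute unless $i,i'$ are adjacent, in which case they commute after multiplication by $z-w$. On $L$ we have
\begin{equation}\label{fields}
x_i(z)^{k_i+1}=0,\qquad x_i(z)v_\Lambda\in W[[z]],\qquad x_{\al_j}(-1)^{s+1}v_\Lambda=0.
\end{equation}

We need the following properties of the Weyl translations $e_i=e_{\al_i^\vee}$, from \cite[Section 1 and Lemma 2.1]{BKP}. They commute with each other up to scalars and with $h(m)$ for $m\ne0$. They normalize $\mathfrak n_+[t,t^{-1}]$ and satisfy $e_iv_\Lambda\in W$, so $e_iW\subset W$. They give isomorphisms
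\begin{equation}\label{shift}
e_i\colon L_{\bn,N}\to L_{\bn+k_i\be_i,\,N+\kappa_i(\bn)},\qquad\kappa_i(\bn)=k_i+r\delta_{ij}+\sum_{i'}c_{ii'}n_{i'}.
\end{equation}
Finally, $L$ is the increasing union
\begin{equation}\label{union}
L=\bigcup_{t_1,\ldots,t_l\geqslant0}e_1^{-t_1}\cdots e_l^{-t_l}\,W.
\end{equation}
The \emph{parafermionic space} is the sum of the $\Omega_\bm$ with $0\leqslant m_i<k_i$. Every $\Omega_\bn$ is identified with one of these summands by \eqref{shift}.

\subsection{Charge-types and the character formula}
A \emph{charge-type} of weight $\bn$ is a tuple $\la=(\la^1,\ldots,\la^l)$ of partitions with $|\la^i|=n_i$. It is \emph{admissible} if all parts of $\la^i$ are at most $k_i$. We order charge-types totally, comparing first $\la^1$, then $\la^2$, and so on, each lexicographically. A \emph{quasi-particle monomial} of charge-type $\la$ is a coefficient of the product of the series $x_i(y_{i,a})^{\la^i_a}$.

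Let $p_i^{(m)}$ be the number of parts of $\la^i$ equal to $m$. For adjacent $i,i'$ put
$$h_{ii'}(m,n)=\min\{|c_{i'i}|\,m,\ |c_{ii'}|\,n\}.$$
With $x_+=\max\{x,0\}$, define
\begin{align*}
E_0(\la)&=\sum_i\sum_{a,b}\min\{\la^i_a,\la^i_b\}-\sum_{i\to i'}\sum_{a,b}h_{ii'}(\la^i_a,\la^{i'}_b),\\
E(\la)&=E_0(\la)+\sum_a(\la^j_a-s)_+.
\end{align*}
The following consequence of the quasi-particle bases is \cite[Theorem 1.2]{BKP}. It collects results of Georgiev, Butorac and Ko\v zi\'c.

\begin{thm}\label{char}
We have
$$\sum_N\dim W_{\bn,N}\,q^N=\sum_\la\frac{q^{E(\la)}}{\prod_i\prod_{m=1}^{k_i}(q;q)_{p_i^{(m)}}},$$
where $\la$ runs over the admissible charge-types of weight $\bn$.
\end{thm}

Take one variable $y_{i,a}$ for each part $\la^i_a$. Let $R_\la$ be the ring of polynomials in these variables that are invariant under permutations of equal parts of each $\la^i$. The summand in Theorem \ref{char} is $q^{E(\la)}$ times the Hilbert series of $R_\la$.

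\subsection{Correlation functions}
Take variables $z_{i,a}$, $1\leqslant a\leqslant n_i$, and call $i$ their color. Put
$$\Pi=\prod_{i\to i'}\prod_{a,b}(z_{i',b}-z_{i,a}).$$
Let $\Sc_\bn$ be the space of functions $f=g/\Pi$, where $g$ is a polynomial, symmetric in each color, which vanishes on the subspaces
\begin{align}
&z_{i,1}=\cdots=z_{i,k_i+1},\label{C1}\\
&z_{i,1}=\cdots=z_{i,c+1}=z_{i',1}\qquad(i,i'\text{ adjacent},\ c=|c_{ii'}|),\label{C2}\\
&z_{j,1}=\cdots=z_{j,s+1}=0.\label{C3}
\end{align}
A condition is void if there are too few variables.

Given $\la$, split the variables of color $i$ into consecutive groups of sizes $\la^i_1,\la^i_2,\ldots$, and set those in the $a$th group equal to $y_{i,a}$. Denote this substitution by $\rho_\la$. By \eqref{C1} it kills $\Sc_\bn$ unless $\la$ is admissible. Put
$$\Phi_\la=\prod_i\prod_{a\ne b}(y_{i,a}-y_{i,b})^{\min\{\la^i_a,\la^i_b\}}\prod_{i\to i'}\prod_{a,b}(y_{i',b}-y_{i,a})^{-h_{ii'}(\la^i_a,\la^{i'}_b)}\prod_ay_{j,a}^{(\la^j_a-s)_+}.$$
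This function has degree $E(\la)-|\bn|$.

\begin{lem}\label{gordon}
If $f\in\Sc_\bn$ and $\rho_\mu f=0$ for all $\mu>\la$, then $\rho_\la f\in\Phi_\la R_\la$.
\end{lem}
\begin{proof}
Write $f=g/\Pi$. We bound the order of $\rho_\la f$ along each relevant hyperplane.

Perform the substitution $\rho_\la$, except that the variables of color $i$ after the $a$th group are left free. Let $z$ be one of them. Setting $z=y_{i,a}$ gives a specialization of type greater than $\la$, so $g$ vanishes there. Differentiate this identity in $y_{i,a}$. By symmetry, $\partial g/\partial z$ also vanishes at $z=y_{i,a}$. Thus $(z-y_{i,a})^2$ is a factor for every free $z$, and $(y_{i,a}-y_{i,b})^{2\la^i_b}$ divides $\rho_\la g$ for $b>a$.

Next, suppose that a symmetric polynomial in $z_1,\ldots,z_m$ vanishes when $c+1$ of its variables equal $w$. Expand it in the $z_a-w$. Each monomial involves at least $m-c$ of these, so the value at $z_1=\cdots=z_m=y$ is divisible by $(y-w)^{(m-c)_+}$.

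For \eqref{C3} this gives the last factor of $\Phi_\la$. For \eqref{C2} it shows that a group of $m$ variables of color $i$ has, in $f$, a pole of order at most $|c_{ii'}|$ with each free variable of color $i'$. Its pole with a group of $n$ such variables therefore has order at most $|c_{ii'}|n$. Exchanging the colors bounds the same order by $|c_{i'i}|m$. Hence $\rho_\la f/\Phi_\la$ is a polynomial, and it has the required symmetry.
\end{proof}

For $\phi\in W_{\bn,N}^*$ consider
$$\Pi\cdot\Big\langle\phi,\ \prod_{i,a}x_i(z_{i,a})\,v_\Lambda\Big\rangle.$$
This series does not depend on the order of the factors. Moving each factor next to $v_\Lambda$ shows that it has no negative powers. Being homogeneous, it is a polynomial $g^\phi$. We call $f^\phi=g^\phi/\Pi$ the \emph{correlation function} of $\phi$. It has degree $N-|\bn|$, and the matrix coefficients for the different orders are its expansions.

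\begin{lem}\label{dual}
The map $\phi\mapsto f^\phi$ is an isomorphism $W_\bn^*\to\Sc_\bn$.
\end{lem}
\begin{proof}
Conditions \eqref{C1} and \eqref{C3} follow from \eqref{fields}. For $u\in\mathfrak n_+$ we have
$$(z-w)\,x_i(z)u(w)\big|_{z=w}=[x_{\al_i},u](w).$$
Applying this $c+1$ times reduces \eqref{C2} to the Serre relation. The map is injective because the $x_{\al_i}(m)$ generate $\mathfrak n_+[t,t^{-1}]$. By Lemma \ref{gordon}, the space $\Sc_\bn$ has a filtration whose quotients embed in the spaces $\Phi_\la R_\la$, with $\la$ admissible. Theorem \ref{char} now gives surjectivity by comparison of dimensions.
\end{proof}

\subsection{Equivariant homology}\label{ss:eq}
We use equivariant Borel--Moore homology $H^G_*$ and equivariant Chow groups $A^G_*$ as in \cite{EG}. From now on all homology and Chow groups have complex coefficients. An invariant subvariety of dimension $d$ has a class in $H^G_{2d}$. Let $G$ be connected reductive, with maximal torus $T$ and $\mathfrak t=\operatorname{Lie}T$. We use three standard facts.
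\begin{enumerate}
\item[(H1)] $H^G_*(Z)$ is the space of Weyl group invariants in $H^T_*(Z)$.
\item[(H2)] Let $Z$ be an invariant subvariety of a $T$-module $U$. For $\zeta\in\mathfrak t$ let $Z^\zeta=Z\cap\ker\zeta$. The pushforward $H^T_*(Z^\zeta)\to H^T_*(Z)$ becomes an isomorphism after inverting the weights of $U$ that do not vanish at $\zeta$.
\item[(H3)] $A_*(Z)=A^G_*(Z)/\mathfrak m\,A^G_*(Z)$, where $\mathfrak m\subset H^*_G(\mathrm{pt})$ is the augmentation ideal \cite[Section 6.7]{Br}.
\end{enumerate}
The precise form (H2) of the localization theorem holds because $Z\setminus Z^\zeta$ is stratified by invariant subsets, on each of which a coordinate having such a weight is invertible.

\section{Homology of module varieties}

\subsection{Stratification by Jordan type}
Define
$$X_\bn=\{(\ep,a,v)\mid(\ep,a)\in Y_\bn,\ v\in\CC^{n_j},\ \ep_j^sv=0\},$$
and put
$$\Hc_{\bn,N}=H^G_{2(\dim G+n_j-N)}(X_\bn),\qquad\Hc_\bn=\bigoplus_N\Hc_{\bn,N}.$$
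For $r=0$ we have $X_\bn=Y_\bn\times\CC^{n_j}$ and $E=E_0$ on admissible charge-types. Hence every statement about $X_\bn$ includes one about $Y_\bn$.

For admissible $\la$ let $X_\la\subset X_\bn$ be the locus where each $\ep_i$ has Jordan type $\la^i$. The union $X_{\leqslant\la}$ of the $X_\mu$ with $\mu\leqslant\la$ is closed, since the lexicographic order refines the dominance order. So is the analogous union $X_{<\la}$.

\begin{lem}\label{strata}
The stratum $X_\la$ is smooth and irreducible, of dimension $\dim G+n_j-E(\la)$. There are exact sequences
\begin{equation}\label{ses}
0\to H^G_*(X_{<\la})\to H^G_*(X_{\leqslant\la})\to R_\la\cap[X_\la]\to0,
\end{equation}
with last term free of rank one over $R_\la$. The odd equivariant homology of $X_\bn$ vanishes, and $A^G_*(X_\bn)=\Hc_\bn$.
\end{lem}
\begin{proof}
For fixed $\ep$ the conditions on $a$ and $v$ are linear. Consider one Jordan block at each end of an edge, of sizes $m$ at $i$ and $n$ at $i'$, with $|c_{i'i}|=1$ and $|c_{ii'}|=c$. The allowed maps are the $\CC[t]$-linear maps, in one direction or the other, between $\CC[\ep]/(\ep^m)$ with $t=\ep^c$ and $\CC[t]/(t^n)$. In both directions they form a space of dimension $\min\{m,cn\}=h_{ii'}(m,n)$. A block of size $m$ at $j$ contributes $\min\{m,s\}$ dimensions for $v$.

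Thus $X_\la$ is a homogeneous vector bundle over a product of nilpotent orbits. The stabilizer of $\ep$ has dimension $\sum_i\sum_{a,b}\min\{\la^i_a,\la^i_b\}$, which gives the dimension formula. Its reductive part is $\prod_{i,m}GL_{p_i^{(m)}}$. A maximal torus $T_\la$ acts by one scalar on each Jordan block. Therefore
$$A^G_*(X_\la)=H^G_*(X_\la)=R_\la\cap[X_\la].$$
This is concentrated in even degrees, so the long exact sequences break into \eqref{ses}. The corresponding sequences of Chow groups are right exact, and induction on $\la$ shows that the cycle map is bijective.
\end{proof}

\subsection{Equivariant multiplicities}
Let $T\subset G$ be the diagonal torus, and regard the $z_{i,a}$ as coordinates on $\mathfrak t$. The weights of the space of all triples $(\ep,a,v)$ are
\begin{equation}\label{weights}
z_{i,a}-z_{i,b},\qquad z_{i',b}-z_{i,a}\quad(i\to i'),\qquad z_{j,a}.
\end{equation}
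Although zero is among them, the origin is the only fixed point in $X_\bn$, because a diagonal nilpotent matrix is zero. By (H2), every $\xi\in H^T_*(X_\bn)$ is a rational multiple of the class of the origin. Denote this rational function by $\int\xi$. For $\xi\in\Hc_\bn$ and $\eta\in H^G_*(Y_\bn)$ define
\begin{equation}\label{fxi}
f_\xi=\Delta\cdot\prod_az_{j,a}\cdot\int\xi,\qquad f_\eta=\Delta\cdot\int\eta,\qquad\Delta=\prod_i\prod_{a\ne b}(z_{i,a}-z_{i,b}).
\end{equation}
The two definitions agree when $r=0$. These functions are symmetric in each color and depend $H^*_G(\mathrm{pt})$-linearly on the class. For $\xi\in\Hc_{\bn,N}$ the degree of $f_\xi$ is $N-|\bn|$.

We describe their behavior near a point $\zeta\in\mathfrak t$. Group the variables into blocks according to their values at $\zeta$. Let block $0$, which may be empty, correspond to the value zero. This gives $\bn=\bn^0+\bn^1+\cdots+\bn^p$, and
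$$X_\bn^\zeta=X_{\bn^0}\times Y_{\bn^1}\times\cdots\times Y_{\bn^p}.$$
Its inclusion $\iota$ into $X_\bn$ is the direct sum of modules. Let $G^\zeta$ be the centralizer of $\zeta$, and let $K$ be the product of those linear factors of $\Delta\prod_az_{j,a}$ that do not vanish at $\zeta$.

\begin{lem}\label{factor}
Let $Z\subset X_\bn$ be closed and $G$-invariant, and let $\xi\in H^G_*(Z)$. There are $\theta\in H^{G^\zeta}_*(Z^\zeta)$ and a polynomial $B$ with $B(\zeta)\ne0$ such that $B\xi=\iota_*\theta$. If the image of $\theta$ in the homology of $X_\bn^\zeta$ is $\sum\theta_0\otimes\cdots\otimes\theta_p$, then
\begin{equation}\label{local}
f_\xi=\frac KB\sum f_{\theta_0}f_{\theta_1}\cdots f_{\theta_p}.
\end{equation}
\end{lem}
\begin{proof}
By (H2), take for $B$ a high power of the product of the weights \eqref{weights} that do not vanish at $\zeta$. It is invariant under the Weyl group of $G^\zeta$. Average $\theta$ over that group and apply (H1). Formula \eqref{local} follows because $\int$ commutes with closed embeddings and is multiplicative on products.
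\end{proof}

The diagonally embedded scalars $\CC^\times\subset G$ act trivially on $Y_\bn$. For $\bn\ne0$ it follows that
\begin{equation}\label{center}
H^G_*(Y_\bn)=\CC[\sigma]\otimes H^{G/\CC^\times}_*(Y_\bn),
\end{equation}
where $\sigma$ is the mean of all the variables. Call a homogeneous class in the second factor \emph{centered}. If $\eta\ne0$ is centered, then $f_\eta$ depends only on differences of variables. By Lemma \ref{strata} it is homogeneous of degree at least
\begin{equation}\label{bound}
\min_\la E_0(\la)-|\bn|,
\end{equation}
where the minimum is over admissible $\la$.

\begin{lem}\label{wheel}
For every $\xi\in\Hc_\bn$ we have $f_\xi\in\Sc_\bn$.
\end{lem}
\begin{proof}
We apply \eqref{local} at a generic point of each subspace in question. Blocks consisting of one variable with nonzero value contribute polynomials, so only one block matters. If its value is nonzero, \eqref{center} allows us to assume that its class is centered. We repeatedly use that
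$$\sum_{a,b}\min\{\nu_a,\nu_b\}\geqslant|\nu|$$
for any partition $\nu$, with excess at least $2$ if $\nu$ has more than one part.

Poles can occur only along the hyperplanes defined by \eqref{weights}. For a block $2\be_i$ the bound \eqref{bound} is nonnegative, so there is no pole along $z_{i,a}=z_{i,b}$. For $\be_i+\be_{i'}$ with $i,i'$ adjacent it is $-1$, so the pole is at most simple. Along $z_{j,a}=0$ block $0$ is $\be_j$. Its functions have nonnegative degree, so there is no pole. Thus $g=\Pi f_\xi$ is a polynomial. The same is true for classes on every $Y_\bm$.

On \eqref{C1} the block is $(k_i+1)\be_i$. An admissible partition has at least two parts, so \eqref{bound} is positive. A homogeneous polynomial of positive degree in the differences vanishes on the diagonal. Hence $g$ vanishes on \eqref{C1}.

On \eqref{C2} the block is $(c+1)\be_i+\be_{i'}$. Its denominator has degree $c+1$, so its numerator has degree at least $\min E_0-1$. Let $\nu$ be the partition in color $i$. If $\nu$ has one part, then $E_0=(c+1)+1-c=2$. Otherwise $h_{ii'}(\nu_a,1)\leqslant\nu_a$ gives
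$$E_0\geqslant(c+3)+1-(c+1)=3.$$
The numerator again has positive degree, so $g$ vanishes on \eqref{C2}.

On \eqref{C3} block $0$ is $(s+1)\be_j$. Every admissible partition of $s+1$ has $E>s+1$. By Lemma \ref{strata} the polynomials of this block vanish at the origin.
\end{proof}

\begin{lem}\label{cone}
Let $1\leqslant m\leqslant k_i$, so that $Y_{m\be_i}$ is the nilpotent cone of $\mathfrak{gl}_m$. Suppose that $\eta\in H^{GL_m}_*(Y_{m\be_i})$ restricts to $P(y)\cap[O]$ on the regular orbit $O$. Then
$$f_\eta(y,\ldots,y)=m!\,P(y).$$
\end{lem}
\begin{proof}
Both sides are linear over $\CC[\sigma]$, with $\sigma$ acting as $y$. We may therefore take $\eta$ centered. Suppose it has positive codimension. Then $f_\eta$ has positive degree and vanishes on the diagonal. Also $P=0$, since the stabilizer of a regular nilpotent matrix in $PGL_m$ is unipotent.

It remains to treat the fundamental class. The Springer resolution has $m!$ fixed points, and at each of them the tangent weights are all the roots. Hence $\int[Y_{m\be_i}]=m!/\Delta$.
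\end{proof}

\begin{lem}\label{triang}
Let $\xi\in H^G_*(X_{\leqslant\la})$ restrict to $P\cap[X_\la]$, where $P\in R_\la$. Then $\rho_\mu f_\xi=0$ for $\mu>\la$, and
$$\rho_\la f_\xi=\Big(\prod_{i,a}\la^i_a!\Big)\,P\,\Phi_\la.$$
\end{lem}
\begin{proof}
By Lemma \ref{wheel} we need only consider admissible $\mu\geqslant\la$. Choose a generic point $\zeta$ of the subspace $\operatorname{Lie}T_\mu$ parametrized by $\rho_\mu$. Then $X_\bn^\zeta$ is a product of nilpotent cones, one for each part of $\mu$. Its intersection with $X_\mu$ is the product $O$ of the regular orbits.

Apply Lemma \ref{factor} with $Z=X_{\leqslant\la}$, and write $P'\cap[O]$ for the restriction of the image of $\theta$ to $O$. By \eqref{local} and Lemma \ref{cone},
\begin{equation}\label{value}
\rho_\mu f_\xi=\Big(\prod_{i,a}\mu^i_a!\Big)\,\frac{\rho_\mu K}{\rho_\mu B}\,P'.
\end{equation}
If $\mu>\la$, then $O$ does not meet $Z$, so $P'=0$.

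Let $\mu=\la$. Restrict the identity $B\xi=\iota_*\theta$ to the smooth open subset $X_\la\subset Z$, in which $O$ is the fixed locus of $T_\la$. The self-intersection formula gives
$$\rho_\la(B)\,P=e\,P',$$
where $e$ is the product of the nonzero weights of $T_\la$ on the tangent space of $X_\la$ at a point of $O$. The proof of Lemma \ref{strata} gives their multiplicities:
$$\begin{array}{c|c|c}
\text{weight}&\text{multiplicity in }e&\text{multiplicity in }\rho_\la K\\\hline
y_{i,a}-y_{i,b}&\la^i_a\la^i_b-\min\{\la^i_a,\la^i_b\}&\la^i_a\la^i_b\\
y_{i',b}-y_{i,a}&h_{ii'}(\la^i_a,\la^{i'}_b)&0\\
y_{j,a}&\min\{\la^j_a,s\}&\la^j_a
\end{array}$$
Thus $\rho_\la K/e=\Phi_\la$, and \eqref{value} is the claimed formula.
\end{proof}

\subsection{Realization of principal subspaces}

\begin{thm}\label{main1}
For every rectangular weight $\Lambda$ and all $\bn,N$ there is a unique isomorphism
$$\Hc_{\bn,N}\to(W_{\bn,N})^*,\qquad\xi\mapsto\phi_\xi,$$
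such that the correlation function of $\phi_\xi$ is $f_\xi$. It has the following properties.
\begin{enumerate}
\item[(i)] The subspace $H^G_*(X_{\leqslant\la})$ is the annihilator of the vectors $bv_\Lambda$, where $b$ runs over the quasi-particle monomials of charge-type greater than $\la$.
\item[(ii)] For $h\in\mathfrak h$ and $m>0$, the transpose of $h(m)$ is multiplication by the class $\sum_i\al_i(h)\sum_az_{i,a}^m\in H^*_G(\mathrm{pt})$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\Sc_{\leqslant\la}\subset\Sc_\bn$ be the common kernel of the $\rho_\mu$ with $\mu>\la$. By Lemmas \ref{wheel} and \ref{triang}, the map $\xi\mapsto f_\xi$ takes $H^G_*(X_{\leqslant\la})$ into $\Sc_{\leqslant\la}$. By Lemma \ref{gordon}, the quotient $\Sc_{\leqslant\la}/\Sc_{<\la}$ embeds in $\Phi_\la R_\la$. By \eqref{ses} and Lemma \ref{triang}, the corresponding quotient of homology maps bijectively onto $\Phi_\la R_\la$. Hence $\xi\mapsto f_\xi$ is an isomorphism of filtered spaces $\Hc_\bn\to\Sc_\bn$. Compose it with the inverse of the isomorphism in Lemma \ref{dual}.

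The values of $\phi$ on quasi-particle monomials of charge-type $\mu$ are the coefficients of an expansion of $\rho_\mu f^\phi$. This proves (i). Part (ii) follows from $h(m)v_\Lambda=0$ and $[h(m),x_i(z)]=\al_i(h)z^mx_i(z)$.
\end{proof}

\begin{rem}
The currents also have a geometric description. Apply Lemma \ref{factor} with $\bn^1=\be_i$ and all other variables in block $0$, so that $\iota$ adds the simple module at $i$. Let $z$ be the variable of block $1$. By \eqref{local}, the expansion of $K\iota_*^{-1}$ at $z=\infty$ is the transpose of $x_i(z)$.
\end{rem}

\section{Chow groups and parafermionic spaces}

\subsection{The stable range}
For $\bn\in\ZZ_{\geqslant0}^l$ let $N_0(\bn)$ be the least $N$ with $L_{\bn,N}\ne0$.

\begin{lem}\label{stable}
For every $D\geqslant0$ there is $n^*$ such that the following hold whenever all $n_i\geqslant n^*$.
\begin{enumerate}
\item[(i)] $W_{\bn,N}=L_{\bn,N}$ for $N\leqslant N_0(\bn)+D$.
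\item[(ii)] Every admissible $\la$ of weight $\bn$ with $E(\la)\leqslant N_0(\bn)+D$ has $p_i^{(k_i)}\geqslant D$ for all $i$.
\end{enumerate}
\end{lem}
\begin{proof}
There are finitely many choices of residues, so fix $\bm$ with $0\leqslant m_i<k_i$ and let $n_i=m_i+k_it_i$. The space
$$V=\bigoplus_{N\leqslant N_0(\bm)+D}L_{\bm,N}$$
is finite-dimensional. By \eqref{shift}, the operator $e_1^{t_1}\cdots e_l^{t_l}$ maps it onto the corresponding space for $\bn$. By \eqref{union} the image lies in $W$ when all $t_i$ are large. This proves (i).

Let $\mathcal P(\bn)$ be the set of charge-types considered in (ii). Adding a part $k_i$ to $\la^i$ increases $E$ by
$$2n_i+k_i-\sum_{i'\ne i}|c_{ii'}|n_{i'}+r\delta_{ij}=\kappa_i(\bn),$$
where \eqref{symm} is used to evaluate the minima. It therefore defines an injection $\mathcal P(\bn)\to\mathcal P(\bn+k_i\be_i)$. By Theorem \ref{char} these sets have at most $\dim V$ elements. Choose $\bn'$ for which the cardinality is maximal. For $\bn\geqslant\bn'$, every element of $\mathcal P(\bn)$ arises from $\mathcal P(\bn')$ by adding parts $k_i$. This proves (ii).
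\end{proof}

\subsection{The main theorem}
Write $A^d(Z)=A_{\dim Z-d}(Z)$. Let $R'_\la\subset R_\la$ be the subring of polynomials that involve only the $y_{i,a}$ with $\la^i_a<k_i$. For homogeneous $P\in R_\la$ choose a homogeneous class $\xi_{\la,P}\in A^G_*(X_{\leqslant\la})$ that restricts to $P\cap[X_\la]$.

\begin{thm}\label{main2}
Let $\Lambda$ be a rectangular weight.
\begin{enumerate}
\item[(i)] For all $\bn$ and $N$,
$$A_{\dim G+n_j-N}(X_\bn)\cong(W_{\bn,N}\cap\Omega)^*.$$
\item[(ii)] Let $D\geqslant0$, and let all $n_i$ be sufficiently large. Let $m_i$ be the residue of $n_i$ modulo $k_i$. Then $\dim X_\bn=\dim G+n_j-N_0(\bn)$, and
$$A^d(X_\bn)\cong(\Omega_{\bm,N_0(\bm)+d})^*\qquad\text{for }0\leqslant d\leqslant D.$$
\item[(iii)] In the same range, $A^d(X_\bn)$ has a basis consisting of the images of the classes $\xi_{\la,P}$. Here $\la$ runs over the admissible charge-types of weight $\bn$, and $P$ runs over a basis of the part of $R'_\la$ of degree $d+N_0(\bn)-E(\la)$.
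\end{enumerate}
\end{thm}
\begin{proof}
By (H3) and Lemma \ref{strata} we have $A_*(X_\bn)=\Hc_\bn/\mathfrak m\Hc_\bn$. The ideal $\mathfrak m$ is generated by the power sums $\pi_{i,m}=\sum_az_{i,a}^m$, $m>0$. By Theorem \ref{main1}(ii), the annihilator of $\mathfrak m\Hc_\bn$ in $W_\bn$ is $W_\bn\cap\Omega$. This proves (i).

Now let $\bn$ be as in Lemma \ref{stable}. Part (i) of that lemma and Theorem \ref{char} give $\min_\la E(\la)=N_0(\bn)$. The dimension formula follows from Lemma \ref{strata}. In the stated range $W_{\bn,N}\cap\Omega=\Omega_{\bn,N}$, and \eqref{shift} identifies this space with the required component of $\Omega_\bm$. This proves (ii).

For (iii), only strata of codimension at most $D$ contribute. The class $\pi_{i,m}$ acts on $R_\la$ as
$$\sum_a\la^i_a\,y_{i,a}^m\ \in\ k_i\sum_{a:\,\la^i_a=k_i}y_{i,a}^m+R'_\la.$$
Hence the $\pi_{i,m}$ with $m\leqslant p_i^{(k_i)}$ are free polynomial generators of $R_\la$ over $R'_\la$. By Lemma \ref{stable}(ii), multiplication
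$$H^*_G(\mathrm{pt})\otimes R'_\la\to R_\la$$
is bijective in polynomial degrees at most $D$. By induction along \eqref{ses}, the listed classes freely generate $\Hc_\bn$ over $H^*_G(\mathrm{pt})$ up to codimension $D$. Their images therefore form a basis modulo $\mathfrak m$.
\end{proof}

The parafermionic basis of \cite{BKP} is obtained by discarding the quasi-particles of maximal charge $k_i$. Part (iii) gives the geometric reason. These quasi-particles correspond to the free Jordan blocks, and their Chern classes are eliminated when the group action is forgotten.

\subsection{Character formulas and modularity}
Put
$$c_\bm(q)=\sum_{d\geqslant0}\dim L_{\bm,N_0(\bm)+d}\,q^d.$$
Up to a rational power of $q$ this is a string function of $L(\Lambda)$. By V. G. Kac and D. H. Peterson \cite{KP}, string functions are modular forms of weight $-l/2$, holomorphic on the upper half-plane. The limits below are taken as all $n_i\to\infty$ with $n_i\equiv m_i$ modulo $k_i$.

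\begin{cor}\label{modular}
Coefficientwise,
$$\lim_\bn\sum_d\dim A^d(X_\bn)\,q^d=\lim_\bn\sum_\la\frac{q^{\operatorname{codim}X_\la}}{\prod_i\prod_{m=1}^{k_i-1}(q;q)_{p_i^{(m)}}}=(q;q)_\infty^l\,c_\bm(q).$$
Up to a power of $q$ the limit is a modular function. It is independent of the orientation, and is unchanged when the $\mathfrak h$-weight $\Lambda+\sum m_i\al_i$ is replaced by a Weyl conjugate.
\end{cor}
\begin{proof}
The first equality is Theorem \ref{main2}(iii). The second follows from Theorem \ref{main2}(ii) and the decomposition $L\cong U(t^{-1}\mathfrak h[t^{-1}])\otimes\Omega$. The remaining assertions are properties of string functions.
\end{proof}

The middle expression is the Kuniba--Nakanishi--Suzuki sum for the summand $\Omega_\bm$, normalized to start in degree zero. Its quadratic exponent is thus the codimension of a Jordan stratum. The constant term shows that, for large $\bn$, the number of irreducible components of $X_\bn$ of maximal dimension is the multiplicity of the corresponding maximal weight of $L(\Lambda)$.

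There is also an arithmetic form. Let $\mathbb F$ be a finite field and $q=1/|\mathbb F|$. Sum over the isomorphism classes of modules $M$ over $\mathbb F$ with relations \eqref{rel} and dimension vector $\bn$:
$$\operatorname{mass}(\bn)=\sum_{[M]}\frac{|\ker\ep_j^s|}{|M_j|\,|\operatorname{Aut}M|}.$$
For $r=0$ the summand is simply $1/|\operatorname{Aut}M|$.

\begin{cor}
We have
$$\operatorname{mass}(\bn)=\sum_N\dim W_{\bn,N}\,q^N,\qquad\lim_\bn q^{-N_0(\bn)}\operatorname{mass}(\bn)=c_\bm(q).$$
\end{cor}
\begin{proof}
The mass equals $q^{n_j}|X_\bn(\mathbb F)|/|G(\mathbb F)|$. The centralizer of a nilpotent matrix of type $\la^i$ has order
$$q^{-\sum_{a,b}\min\{\la^i_a,\la^i_b\}}\prod_m(q;q)_{p_i^{(m)}};$$
see \cite[II.1.6]{Mac}. The fibre dimensions in the proof of Lemma \ref{strata} are valid over any field. Summing over the strata gives the right side of Theorem \ref{char}. By \eqref{shift} and \eqref{union}, the coefficients of the normalized series increase to those of $c_\bm$. The limit follows by monotone convergence.
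\end{proof}

\end{document}
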